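\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title{Do deleterious mutations surf forever in a finite population?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleterious mutations cannot surf the deterministic waves of the spatial Muller's ratchet. We show that in the particle system they can, and that the resulting expansion load is permanent and does not vanish as the carrying capacity $N$ grows. Our main hypothesis is a form of synergistic epistasis; weak Allee effects are allowed. For every sufficiently large fixed $N$, almost surely on survival of the wild type, the population splits into a staircase of genetic waves which separate linearly in time. We identify their speeds and the composition of the population between them. For logistic growth and strictly concave fitness, the front is eventually led by the least fit viable class and moves at the speed of that class. In particular, the large-population and large-time limits do not commute, and the true spreading speed can be an arbitrarily small fraction of the deterministic one.
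\end{abstract}

\section{Introduction}

When a population expands into an empty habitat, the few individuals at its edge are the ancestors of most of those who later live in the new territory. A mutation which occurs among them can therefore cover a large region without conferring any advantage. This is \emph{gene surfing}~\cite{ELC}. Simulations and approximate calculations indicate that deleterious mutations surf too~\cite{Travis}, that they accumulate at the front to form an \emph{expansion load}~\cite{PDKE}, and that this load can slow the expansion~\cite{PKE}.

Foutel-Rodier and Etheridge~\cite{FE} introduced the \emph{spatial Muller's ratchet} as an individual-based model of these effects. In their simulations the fittest class is repeatedly lost from the front, after which fit individuals slowly recolonise from the bulk. Madeira, Ortgiese and Penington constructed the particle system~\cite{MOP1} and proved its convergence to a system of reaction--diffusion equations~\cite{MOP2}. In~\cite{MOP3} they showed that, in the monostable regime, there is no surfing in this limit: the descendants of the initial mutants disappear, and under a Fisher--KPP condition the population spreads at the speed of the wild type. They left open whether surfing occurs in the particle system, and suggested that its effect there should be limited.

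We prove that, in the long run, the effect can be of leading order. Consider the simplest case. An individual with $k$ mutations reproduces at rate $s_k$, its offspring gains a mutation with probability $\mu$, and it dies at a rate equal to the number of individuals in its deme divided by $N$. Suppose that $1=s_0>s_1>\dots>s_n=0$ and that each mutation costs more than the previous one. Write $c(\rho)$ for the Fisher--KPP speed associated with a growth rate $\rho$. The deterministic system spreads at speed $c(1-\mu)$. We show that, up to an error which vanishes as $N\to\infty$, the rightmost individual with at most $k$ mutations has asymptotic speed
\begin{equation}\label{eq:intro}
c\big((1-\mu)(s_k-s_{k+1})\big),\qquad 0\le k\le n-1.
\end{equation}
Thus the wild type falls behind for ever, and the population as a whole spreads at speed $c((1-\mu)s_{n-1})$. To our knowledge, this is the first proof of a permanent expansion load in an individual-based model. It contrasts with the one-type theory, where noise reduces the Fisher--KPP speed only by an amount of order $(\log N)^{-2}$~\cite{BD,MMQ}.

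The closest earlier idea is a two-type heuristic of Hallatschek and Nelson~\cite[Appendix~B]{HN}. They observed that a deleterious mutant which is already ahead of the wild type can stay ahead if its population wave is faster than the genetic wave that pursues it. Terraces of waves are also known for deterministic competition systems~\cite{GL}. In the deterministic ratchet, however, the wild type is present everywhere at every positive time, and no terrace forms. Ours is created by rare fluctuations, and we must show that it survives all later fluctuations. The particle system is not monotone, has infinitely many types, and has unbounded rates and occupation numbers. We handle this by combining a block construction with martingales along ancestral lines.

\medskip\noindent\textbf{Structure of the article.} Section~\ref{sec:model} contains the model and the results, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:overview} outlines the argument. We study the deterministic system in Section~\ref{sec:det} and prove local estimates for the particle system in Section~\ref{sec:local}. These are combined in Section~\ref{sec:col}, and the main theorems are proved in Section~\ref{sec:surf}. A percolation estimate is deferred to the appendix.

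\medskip\noindent\textbf{Notation.} We write $\|\cdot\|$ for the $\ell_1$ norm, $e_j$ for the coordinate vectors and $\langle a,z\rangle=\sum_j a_jz_j$. For $f:\ZZ\to\mathbb R$, let $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. Spatial intervals are subsets of $\ZZ$. Constants $C$ may change from line to line, and do not depend on $N$ unless we say so.

\section{Model definition and main results}\label{sec:model}

Fix $m>0$, $\mu\in(0,1)$ and $N\in\NN$. Particles live in demes $x\in\ZZ$. A particle of \emph{class} $k\in\NN_0$ carries $k$ mutations, and class $0$ is the wild type. Let $Nu_k(t,x)$ be the number of class $k$ particles in deme $x$ at time $t$, and put
\[
u=(u_k)_{k\ge0},\qquad U=\sum_{k\ge0}u_k,\qquad w_k=\sum_{j\le k}u_j,\qquad w_{-1}=0.
\]
A particle of class $k$ in deme $x$
\begin{itemize}
\item jumps to each of $x-1$ and $x+1$ at rate $m/2$;
\item dies at rate $q_-(U(t,x))$;
\item gives birth in deme $x$ at rate $s_kq_+(U(t,x))$. The offspring has class $k$ with probability $1-\mu$, and class $k+1$ otherwise.
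\end{itemize}
This is the model of~\cite{FE,MOP1}, with the distance between demes held fixed.

\begin{assumption}[Fitness parameters]\label{A1}
The sequence $s=(s_k)$ is non-negative and non-increasing, $s_0=1$, $s_k\to0$, and $s_{k+1}<s_k$ whenever $s_k>0$.
\end{assumption}

\begin{assumption}[Birth and death rates]\label{A2}
The functions $q_\pm$ are polynomials with $\deg q_+<\deg q_-$, and $q_+>0$ and $q_-\ge0$ on $[0,\infty)$.
\end{assumption}

Initial configurations always have finitely many particles. Since $G:=\max_{U\ge0}(q_+(U)-q_-(U))$ is finite, the process does not explode. Define
\[
\sigma_k=(1-\mu)s_k,\qquad g_k=\sigma_kq_+-q_-,\qquad U_k=\inf\{U\ge0:g_k(U)\le0\},\qquad \rho_k=g_k(U_{k+1}).
\]
Here $g_k(U)$ is the growth rate of class $k$ at total density $U$, and $U_k$ is the equilibrium density of a population whose fittest class is $k$. Hence $\rho_k$ is the rate at which class $k$ invades a population whose fittest class is $k+1$.

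\begin{assumption}[Increasing invasion rates]\label{A3}
For some $K\in\NN_0$:
\begin{enumerate}[(i)]
\item $g_k<0$ on $(U_k,\infty)$ for $0\le k\le K+1$;
\item $g_k\ge\rho_k$ on $[0,U_{k+1}]$ and $g_k\le\rho_k$ on $[U_{k+1},\infty)$ for $0\le k\le K$;
\item $0<\rho_0<\rho_1<\dots<\rho_K$.
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) hold automatically if the $g_k$ are strictly decreasing, and they also allow weak Allee effects. The essential condition is (iii). Note that the assumption implies $s_K>0$ and $U_0>\dots>U_K>U_{K+1}\ge0$. Assumptions~\ref{A1}--\ref{A3} are in force throughout.

\subsection{Spreading speeds and permanent surfing}

For $\rho>0$, let
\[
H(\lambda)=m(\cosh\lambda-1),\qquad c(\rho)=\min_{\lambda>0}\frac{H(\lambda)+\rho}{\lambda},\qquad c_k=c(\rho_k).
\]
The function $c$ is continuous and strictly increasing, and $c(\rho)\sim\sqrt{2m\rho}$ as $\rho\downarrow0$. Let $R_k(t)=\sup\{x:w_k(t,x)>0\}$, with $\sup\emptyset=-\infty$, and let $R(t)$ be the position of the rightmost particle. Let $\mathcal S$ be the event that class $0$ never dies out. We describe the right half-line; the left one is symmetric.

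\begin{theorem}\label{thm:speed}
For every $\eps>0$ there exists $N_0$ such that, for every $N\ge N_0$ and every finite initial configuration, the following hold almost surely on $\mathcal S$.
\begin{enumerate}[(i)]
\item For $0\le k<K$,
\[
c_k-\eps\le\liminf_{t\to\infty}\frac{R_k(t)}t\le\limsup_{t\to\infty}\frac{R_k(t)}t\le c_k+\eps.
\]
\item With $\bar g_K=\max_{U\ge0}g_K(U)$,
\[
c_K-\eps\le\liminf_{t\to\infty}\frac{R_K(t)}t\le\limsup_{t\to\infty}\frac{R(t)}t\le c(\bar g_K).
\]
If class $K+1$ is not viable, that is, if $U_{K+1}=0$, then $c(\bar g_K)=c_K$.
\end{enumerate}
Moreover, $\PP(\mathcal S)>0$ whenever class $0$ is initially present, and $\PP(\mathcal S)\ge1-\eps$ for the process started from $N$ particles of class $0$ at the origin.
\end{theorem}

So after an almost surely finite time, every particle in a linearly growing region behind the front carries at least $K$ mutations. This holds even if there are no mutants initially.

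\subsection{The profile of the expansion load}

If $s_k>0$, define $\alpha^{(k)}\in\ell_1$ by
\[
\alpha^{(k)}_j=0\quad(j<k),\qquad \alpha^{(k)}_j=\prod_{i=k+1}^j\frac{\mu s_{i-1}}{\sigma_k-\sigma_i}\quad(j\ge k).
\]
Then $\hat u^{(k)}=U_k\alpha^{(k)}/\|\alpha^{(k)}\|$ is the mutation--selection equilibrium with fittest class $k$. Our second theorem says that the population at $x=vt$ is usually close to $\hat u^{(k)}$ when $c_{k-1}<v<c_k$.

\begin{theorem}\label{thm:profile}
Let $\eps>0$, $I_0=[0,c_0-\eps]$ and $I_k=[c_{k-1}+\eps,c_k-\eps]$ for $1\le k\le K$. There exists $N_0$ such that, for every $N\ge N_0$ and every finite initial configuration, almost surely on $\mathcal S$, for all $k\le K$ and $v\in I_k$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\mathbf 1\Big\{\big\|u(t,\lfloor vt\rfloor)-\hat u^{(k)}\big\|>\eps\Big\}\,dt\le\eps.
\]
\end{theorem}

\subsection{Comparison with the deterministic system}

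Letting $N\to\infty$ on a bounded time interval gives the lattice version of the system in~\cite{MOP3}:
\begin{equation}\label{eq:det}
\partial_tu=\frac m2\Delta u+\big(q_+(U)A-q_-(U)\big)u,\qquad (Az)_j=\sigma_jz_j+\mu s_{j-1}z_{j-1},
\end{equation}
where the last term is absent for $j=0$. We record the counterpart of~\cite[Theorems~2.4 and~2.6]{MOP3}.

\begin{proposition}\label{prop:det}
Let $u$ be a bounded non-negative solution of~\eqref{eq:det} whose initial condition is non-zero, finitely supported and purely of class $0$. Then $u_j\le\alpha^{(0)}_ju_0$ for all $j$, and
\[
\liminf_{t\to\infty}\inf_{|x|\le vt}u_0(t,x)>0\qquad\text{for all }v\in(0,c(g_0(0))).
\]
If $g_0\le g_0(0)$ on $[0,\infty)$, then $\sup_{|x|\ge vt}U(t,x)\to0$ for all $v>c(g_0(0))$.
\end{proposition}

\section{Application to different population dynamics}\label{sec:examples}

For the logistic rates $q_+=1$ and $q_-(U)=U$, we have $U_k=\sigma_k$ and $\rho_k=(1-\mu)(s_k-s_{k+1})$. Assumption~\ref{A3} then says that each of the first $K+1$ mutations costs more than the one before. This is a form of \emph{synergistic epistasis}~\cite{KM}. Theorem~\ref{thm:speed} and Proposition~\ref{prop:det} give the following.

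\begin{corollary}
Take logistic rates. Let $n\ge2$ and $s_n=0$, and suppose that $0<s_0-s_1<s_1-s_2<\dots<s_{n-1}-s_n$. Then the deterministic system spreads at speed $c(1-\mu)$. For the particle system, almost surely on $\mathcal S$, the lower and upper limits of $R_k(t)/t$ are within $\eps$ of~\eqref{eq:intro} once $N\ge N_0(\eps)$, and those of $R(t)/t$ are within $\eps$ of
\[
c\big((1-\mu)s_{n-1}\big)<c(1-\mu).
\]
\end{corollary}

For example, let $s_k=(1-k^2/n^2)^+$ with $n$ large, so that mutations are individually weak. The front speed is then asymptotic to $2\sqrt{m(1-\mu)/n}$, whereas the deterministic speed does not depend on $n$. The wild type occupies a fraction of the range asymptotic to $(2n)^{-1/2}$. At relative position $y\in(0,1)$ in the range, the fittest class has fitness approximately $1-y^4$.

Concavity of the whole sequence is not needed for a permanent load. The single inequality $s_0-s_1<s_1-s_2$ gives Assumption~\ref{A3} with $K=1$. The wild type is then lost from the front for ever, and the speed is at most $c(\sigma_1)<c(\sigma_0)$.

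The rates used in~\cite{FE} are $q_+(U)=r(BU+1)$ and $q_-(U)=r(BU+1)U$, where $B\ge0$ measures cooperation. Here $g_k(U)=r(BU+1)(\sigma_k-U)$ is concave and $U_k=\sigma_k$. When $s_{k+1}>0$, condition (ii) reduces to $g_k(0)\ge\rho_k$, that is, to $B(\sigma_k-\sigma_{k+1})\le1$. For $s_k=(1-k^2/n^2)^+$,
\[
\rho_k=\frac{r(1-\mu)(2k+1)}{n^2}\Big(1+B(1-\mu)\Big(1-\frac{(k+1)^2}{n^2}\Big)\Big),
\]
which increases in $k$ for $k\le n/2$ if $n\ge12$. So for every $B$, Assumption~\ref{A3} holds with $K=\lfloor n/2\rfloor$ for all large $n$. Thus no amount of cooperation of this kind rules out a permanent load.

\begin{remark}[What is not proved]
With logistic rates and multiplicative fitness $s_k=s_1^k$, the $\rho_k$ decrease. A wave can then catch the one in front of it, and we do not determine the long-time speed. Strong Allee effects are also excluded, and when $U_{K+1}>0$ we only bound the speed of the leading front. For demes at distance $1/L$ and jump rate $mL^2$, the speeds $c_k$ converge to $\sqrt{2m\rho_k}$ as $L\to\infty$. However, our $N_0$ depends on $L$, so we make no claim about the joint scaling $L\asymp N$ of~\cite{MOP2}.
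\end{remark}

\section{Overview of the proofs}\label{sec:overview}

We first show that in~\eqref{eq:det} the classes $\le k$ spread at speed at least $c_k$, whatever the other classes do, and leave behind a total density of at least about $U_k$. The Feynman--Kac formula is used as in~\cite{MOP3}, here to prove a Liouville theorem. This theorem reduces the problem to a scalar Fisher--KPP inequality. Related reductions appear in~\cite{DJ,HR}.

A block construction, in the spirit of~\cite{DN}, transfers this result to the particle system. At fixed $N$ there are infinitely many defects, where the density is too low and fitter particles could multiply too quickly. We prove that \emph{every} path with a linear number of jumps spends only a small fraction of its time in defects.

Next, suppose that a colony of class $k+1$ is placed far ahead of $R_k$. It fills a cone of speed about $c_{k+1}$, in which class $k$ grows at rate at most about $\rho_k$, except in defects. A martingale bounds the displacement of each class $k$ particle by the growth rate integrated along its ancestral line. Since the estimate on defects holds for all paths at once, we may apply it to these ancestral lines, although they depend on the environment. So class $k$ moves at speed at most about $c_k<c_{k+1}$, and never escapes from the cone.

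Finally, there are infinitely many opportunities to create such a colony. Each succeeds with a probability which is tiny but bounded below for fixed $N$. L\'evy's zero--one law and induction on $k$ finish the proof.

\section{Asymptotic behaviour of the deterministic system}\label{sec:det}

To obtain compactness we add a sterile class $\infty$, with $s_\infty=0$ and $(Az)_\infty=0$, which is counted in $U$. Fix $M>0$. In this section, a \emph{solution} is a non-negative $\ell_1$-valued solution of~\eqref{eq:det} with $U\le M$. Summing coordinates gives
\begin{equation}\label{eq:sums}
\partial_tU=\frac m2\Delta U+q_+(U)\langle s,u\rangle-q_-(U)U,\qquad \partial_tw_k\ge\frac m2\Delta w_k+g_k(U)w_k.
\end{equation}

We say that $u^n\to u$ if $U^n(\cdot,x)$ and $u^n_j(\cdot,x)$ converge locally uniformly in time, for all $x$ and all finite $j$. The limit has $u_\infty=U-\sum_{j<\infty}u_j\ge0$. Then $\langle s,u^n\rangle$ converges, because $s_j\to0$. So does $\|u^n-\hat u^{(k)}\|=U^n+U_k-2\sum_j\min(u^n_j,\hat u^{(k)}_j)$. Solutions are uniformly Lipschitz in time, so every sequence of solutions has a subsequence which converges to a solution.

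For $k\le K$ and $\gamma>0$, call a point $(t,x)$ \emph{$(k,\gamma)$-settled} if $U(t,x)\ge U_k-\gamma$ and
\[
\text{either}\quad w_{k-1}(t,x)>0\quad\text{or}\quad\|u(t,x)-\hat u^{(k)}\|\le\gamma.
\]
We use the same term for the particle system. The aim of this section is the following result.

\begin{proposition}\label{prop:spread}
Let $k\le K$, $b\in(0,c_k)$ and $\gamma>0$. There exist $\delta\in(0,1]$ and $T_*$ such that the following holds for all $t\ge T_*$ and every solution on $[0,t]$ with $w_k(0,0)\ge\delta$. If $|x|\le bt$, then $w_k(t,x)\ge2\delta$ and $(t,x)$ is $(k,\gamma)$-settled.
\end{proposition}

We use the comparison principle for scalar lattice equations, and the following classical fact (\cite{W}; see also~\cite[(1.5)]{BFRZ}). If $\rho,C>0$ and
\begin{equation}\label{eq:KPP}
\partial_tf=\frac m2\Delta f+f(\rho-Cf),
\end{equation}
where $f(0,\cdot)$ is non-zero, finitely supported and takes values in $[0,\rho/C]$, then $\inf_{|x|\le bt}f(t,x)\to\rho/C$ for every $b\in(0,c(\rho))$.

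\subsection{A Liouville theorem}

Let $\xi$ be a random walk with generator $\frac m2\Delta$. The operators $q_+(U)A-q_-(U)$ commute with each other, so the Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
u(t,x)=\EE_x\Big[e^{-\Theta_-}e^{\Theta_+A}u(t-r,\xi_r)\Big],\qquad \Theta_\pm=\int_0^rq_\pm\big(U(t-\tau,\xi_\tau)\big)\,d\tau.
\end{equation}
Note that $\Theta_+\ge r\min_{[0,M]}q_+$.

\begin{lemma}\label{lem:A}
Let $j\in\NN_0$.
\begin{enumerate}[(i)]
\item If $\sigma>\sigma_j$, there is a bounded sequence $a_i\ge1$, $i\ge j$, with $\sigma_ia_i+\mu s_ia_{i+1}\le\sigma a_i$. Consequently $\|e^{\theta A}z\|\le Ce^{\sigma\theta}\|z\|$ for $\theta\ge0$ and all $z$ supported on classes $\ge j$.
\item If $s_j>0$, then $A\alpha^{(j)}=\sigma_j\alpha^{(j)}$, $\langle s,\alpha^{(j)}\rangle=\sigma_j\|\alpha^{(j)}\|$, and $e^{-\sigma_j\theta}e^{\theta A}e_j\to\alpha^{(j)}$ in $\ell_1$ as $\theta\to\infty$.
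\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n>j$ with $s_n\le\sigma$. Set $a_i=1$ for $i\ge n$, and $a_i=\max\{1,\mu s_ia_{i+1}/(\sigma-\sigma_i)\}$ for $j\le i<n$. Then $\langle a,Az\rangle\le\sigma\langle a,z\rangle$ for non-negative $z$ supported on classes $\ge j$. Since $e^{\theta A}$ preserves positivity, (i) follows. The first identity in (ii) is immediate, and the second is its sum over coordinates. For the limit, apply (i) to $e_j-\alpha^{(j)}$, which is supported on classes $\ge j+1$, with $\sigma\in(\sigma_{j+1},\sigma_j)$.
\end{proof}

\begin{lemma}\label{lem:Liou}
Let $u$ be a solution on $(-\infty,0]$.
\begin{enumerate}[(i)]
\item If $-1\le k\le K$ and $w_k(0,0)=0$, then $w_k\equiv0$ and $U\le U_{k+1}$.
\item If $0\le k\le K$ and $\inf w_k>0$, then $U\ge U_k$. If also $w_{k-1}(0,0)=0$, then $u\equiv\hat u^{(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following consequence of~\eqref{eq:FK} with $r$ large. If a closed convex cone contains $e^{\theta A}u(t,x)$ for all $(t,x)$ and all $\theta\ge\theta_0$, then it contains every $u(t,x)$.

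(i) The inequality in~\eqref{eq:sums} shows that if $w_k$ is positive somewhere at a negative time, then $w_k(0,0)>0$. So $w_k\equiv0$. Fix $\gamma>0$ and consider the cone
\[
\{z\ge0:\langle s,z\rangle\le(\sigma_{k+1}+\gamma)\|z\|\}.
\]
If $s_j\le\gamma$, it contains $e^{\theta A}e_j$ for all $\theta\ge0$. For the finitely many other $j\ge k+1$, it contains $e^{\theta A}e_j$ for large $\theta$, by Lemma~\ref{lem:A}(ii). Hence it contains every $u(t,x)$. Letting $\gamma\downarrow0$ in~\eqref{eq:sums} gives $\partial_tU\le\frac m2\Delta U+g_{k+1}(U)U$. Compare with the solution of $y'=g_{k+1}(y)y$ started from $M\vee U_{k+1}$ at time $-r$, and let $r\to\infty$. By Assumption~\ref{A3}(i), we obtain $U\le U_{k+1}$.

(ii) Let $\delta=\inf w_k$, and let $\mathcal K$ be the closed convex cone generated by $\alpha^{(0)},\dots,\alpha^{(k)}$. For $z\ge0$ with $\|z\|\le M$ and $\sum_{j\le k}z_j\ge\delta$, put $\bar z=\sum_{j\le k}z_je^{\sigma_j\theta}\alpha^{(j)}\in\mathcal K$. Then $\|\bar z\|\ge\delta e^{\sigma_k\theta}$, so Lemma~\ref{lem:A} gives $\|e^{\theta A}z-\bar z\|=o(\|\bar z\|)$ as $\theta\to\infty$, uniformly in $z$. For each $\gamma>0$, the set $\{z\ge0:\operatorname{dist}(z,\mathcal K)\le\gamma\|z\|\}$ is a closed convex cone, since the norm is additive on non-negative vectors. It therefore contains every $u(t,x)$, and so $u(t,x)\in\mathcal K$.

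It follows that $\langle s,u\rangle\ge\sigma_kU$, whence $\partial_tU\ge\frac m2\Delta U+g_k(U)U$. Since $U\ge\delta$ and $g_k>0$ on $[0,U_k)$, comparison with an ODE gives $U\ge U_k$. If $w_{k-1}(0,0)=0$, then (i) gives $U\le U_k$ and $w_{k-1}\equiv0$. The latter forces $u(t,x)$ to be a multiple of $\alpha^{(k)}$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:spread} and~\ref{prop:det}}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Choose $b'>b$ and $\rho\in(0,\rho_k)$ with $b'<c(\rho)$. By Assumption~\ref{A3}(ii), there is $\gamma_0>0$ with $g_k\ge\rho$ on $[0,U_{k+1}+\gamma_0]$. There exist $\delta_0>0$ and $T_0$ such that, for every solution on $[0,t]$ with $t\ge T_0$,
\[
w_k(t,x)\le\delta_0\quad\Longrightarrow\quad U(t,x)\le U_{k+1}+\gamma_0.
\]
Otherwise, translating a sequence of counterexamples to the origin and taking a limit would contradict Lemma~\ref{lem:Liou}(i).

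Let $C_0=(\rho+\max_{[0,M]}|g_k|)/\delta_0$. Considering the cases $w_k\le\delta_0$ and $w_k>\delta_0$, we see that $g_k(U)\ge\rho-C_0w_k$ after time $T_0$. So from then on $w_k$ is a supersolution of~\eqref{eq:KPP} with $C=C_0$. Take $\delta=\min\{1,\rho/(3C_0)\}$. By~\eqref{eq:sums}, $w_k(T_0,0)\ge\delta e^{-CT_0}$. Hence $w_k(t,x)\ge2\delta$ for $|x|\le b't$ and $t\ge T_1$, where $T_1$ does not depend on the solution.

Finally, suppose that there are such solutions $u^n$ and unsettled points $(t_n,x_n)$ with $t_n\to\infty$ and $|x_n|\le bt_n$. Translate $(t_n,x_n)$ to the origin. As $b<b'$, any limit is a solution on $(-\infty,0]$ with $w_k\ge2\delta$ everywhere. This contradicts Lemma~\ref{lem:Liou}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
We have $e^{\theta A}e_0\le e^{\theta A}\alpha^{(0)}=e^{\sigma_0\theta}\alpha^{(0)}$, with equality in coordinate $0$. So~\eqref{eq:FK} gives $u\le u_0\alpha^{(0)}$. Hence $g_0(U)\ge g_0(0)-Cu_0$, and $u_0$ is a supersolution of~\eqref{eq:KPP} with $\rho=g_0(0)$. If $g_0\le g_0(0)$, then $U\le Cu_0\le C_\lambda e^{-\lambda|x|+(H(\lambda)+g_0(0))t}$ for every $\lambda>0$.
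\end{proof}

\section{Local estimates for the particle system}\label{sec:local}

We now return to the particle system. For $(n,x)\in\NN_0\times\ZZ$, called a \emph{site}, define
\[
V(t,x)=\sum_{y\in\ZZ}e^{-|y-x|}U(t,y),\qquad V^*(n,x)=\sup_{t\in[n,n+1]}V(t,x).
\]

\subsection{Crowding and noise}

\begin{lemma}\label{lem:crowd}
There is a constant $M_0\ge5$ with the following property, for all $N$, $h\ge0$ and $\beta\ge1$. If $B$ is a finite set of sites and $V(0,x)\le h$ whenever $(0,x)\in B$, then
\[
\PP\big(V^*(z)>h+\beta M_0\text{ for all }z\in B\big)\le e^{-\beta N|B|}.
\]
The same holds for the process on a subset of $\ZZ$, with jumps out of that subset suppressed.
\end{lemma}

\begin{proof}
For $z=(n,x)\in B$, let $\psi_z(t)=\min\{(t-n+1)^+,1\}^2$ and $\tau_z=(n+1)\wedge\inf\{t\ge n:V(t,x)>h+\beta M_0\}$. Define
\[
S_t=\frac N5\sum_{z\in B}\psi_z(t\wedge\tau_z)V(t\wedge\tau_z,x),\qquad
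\phi(t,y)=\frac15\sum_{z\in B}\mathbf 1_{\{t\le\tau_z\}}\psi_z(t)e^{-|y-x|}.
\]
Adding a particle at $y$ at time $t$ increases $S$ by $\phi(t,y)$. At most two values of $n$ contribute to $\phi$ at any time, so $\phi\le1$. Also $\phi(t,y\pm1)\le e\phi(t,y)$. We have $e^\phi-1\le2\phi$ and $e^{-\phi}-1\le-\phi/2$. Therefore the drift of $e^{S_t}$, divided by $e^{S_t}$, is at most
\[
\frac N5\sum_{z\in B}\mathbf 1_{\{t\le\tau_z\}}\sum_ye^{-|y-x|}\Big[\psi_zU\big(2q_+(U)-\tfrac12q_-(U)+2em\big)+\psi_z'U\Big],
\]
where $U=U(t,y)$. This bound remains valid if some jumps are suppressed.

By Assumption~\ref{A2}, $U(2q_+-\frac12q_-+2em)\le C-U^2/C$. Since $\psi_z'\le2\sqrt{\psi_z}$, the square bracket is at most $2C$, and it vanishes for $t<n-1$. The time integral of the bound is thus at most $12CN|B|/5$. Since $\psi_z(0)=0$ for $n\ge1$, we have $S_0\le hN|B|/5$. Hence $\EE e^{S_\infty}\le e^{(h+12C)N|B|/5}$. On the event in question, $S_\infty\ge(h+\beta M_0)N|B|/5$. Markov's inequality gives the result with $M_0=12C+5$.
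\end{proof}

Taking $|B|=1$ shows that every moment of $U(t,x)$ is bounded uniformly in $(t,x)$. For $t\ge1$, the bound does not depend on the initial configuration.

From now on, $M_1=3M_0+1$ and $M=M_1+M_0$. The process $u_j(t,x)$ satisfies the integrated form of coordinate $j$ of~\eqref{eq:det}, up to a local martingale $\mathcal M_j(t,x)$. Likewise $U(t,x)$ satisfies the first equation in~\eqref{eq:sums}, up to a local martingale $\mathcal M_*(t,x)$. For $J\in\NN$, call $(n,x)$ \emph{$J$-good} if $V^*(n,x)\le M$ and
\[
|\mathcal M_j(t,x)-\mathcal M_j(n,x)|\le1/J\qquad\text{for all }t\in[n,n+1],\ j\in\{0,\dots,J,*\}.
\]

\begin{lemma}\label{lem:good}
Given $J\in\NN$ and $p>0$, the following holds for all large $N$. If $B$ is a finite set of sites and $V(0,x)\le M_1$ whenever $(0,x)\in B$, then $\PP(\text{no site of }B\text{ is }J\text{-good})\le p^{|B|}$.
\end{lemma}

\begin{proof}
For $z=(n,x)$, let $\tau_z=(n+1)\wedge\inf\{t\ge n:V(t,x)>M\}$. Call $z$ \emph{noisy} if one of the $J+2$ increments above exceeds $1/J$ in absolute value at some time in $[n,\tau_z]$. A site which is not good is noisy or has $V^*(z)>M$.

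Let $B'\subset B$. Choose an index $j$ and a sign for each $z\in B'$, which can be done in $(2J+4)^{|B'|}$ ways. Run each signed increment from time $n$ until it reaches $1/J$ or until $\tau_z$. Let $S$ be $\theta N$ times the sum of these stopped increments, where $\theta\le1/2$. A transition affects at most two demes, so it changes $S$ by at most $2\theta$. On $[n,\tau_z)$, transitions affecting deme $x$ have total rate at most $CN$. Since $e^y-1-y\le y^2$ for $|y|\le1$, we get $\EE e^{S_\infty}\le e^{C\theta^2N|B'|}$. Taking $\theta$ small, we find $c_J>0$ such that
\[
\PP(\text{all sites of }B'\text{ are noisy})\le(2J+4)^{|B'|}e^{-c_JN|B'|}.
\]
If no site of $B$ is good, then at least half of its sites are noisy or at least half have $V^*>M$. Sum over the at most $2^{|B|}$ subsets, using Lemma~\ref{lem:crowd} in the second case.
\end{proof}

The next lemma will provide uncrowded sites at random locations.

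\begin{lemma}\label{lem:tame}
Given $J\in\NN$ and $\Lambda\ge1$, the following holds for all large $N$, every finite initial configuration and every $Y\subset\ZZ$ with $|Y|\le2J+2$. Almost surely, for all large $n$, every connected set of at most $\Lambda n$ sites which includes the origin contains fewer than $n/2$ sites $(i,x)$ with $i\ge1$ and $\max_{y\in Y}V^*(i,x+y)>M_0$.
\end{lemma}

\begin{proof}
If this fails for a given $n$, then a single $y\in Y$ accounts for at least $n/(4J+4)$ sites. There are at most $C^{\Lambda n}$ choices of a connected set together with a subset of it. By Lemma~\ref{lem:crowd} with $h=0$, the probability of failure is at most $(2J+2)C^{\Lambda n}e^{-Nn/(4J+4)}$. This is summable in $n$ when $N$ is large.
\end{proof}

\subsection{Founding a colony}

\begin{lemma}\label{lem:seed}
Let $J\in\NN$ and $N\ge\log(4J+4)$. Let $D\in\NN_0$, $Y=\{0\}\cup[D-J,D+J]$ and $I=[0,D]$. There exists $\pi=\pi(N,D,J)>0$ with the following property. Suppose that initially there is a class $j$ particle at $0$ and $V(0,y)\le M_0$ for all $y\in Y$. Let $j'\in\{j,j+1\}$ with $j'\le K$. Then, with probability at least $\pi$:
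\begin{enumerate}[(i)]
\item no particle enters or leaves $I$ during $[0,1]$;
\item the configuration in $I$ at time $1$ is the initial one, plus $N$ particles of class $j'$ at $D$;
\item $V(1,y)\le M_1$ for all $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prescribe $n=N+D$ transitions. The class $j$ particle has an offspring of class $j'$, which makes $D$ jumps to the right and then has $N-1$ offspring of its own class. Each transition has rate at least $r_0=\min\{m/2,\ \mu(1-\mu)s_K\min q_+\}>0$.

Consider the process on $\ZZ\setminus I$ with jumps into $I$ suppressed, and let $\tilde V$ be its weighted density. By Lemma~\ref{lem:crowd}, the event $\tilde E=\{\tilde V^*(0,y)\le2M_0\ \forall y\in Y\}$ has probability at least $1/2$. On $\tilde E$ the densities at $-1$ and $D+1$ are at most $2eM_0$. Along the prescribed sequence, the densities in $I$ are at most $e^DM_0+1$. So the total rate of transitions involving a deme of $I$ is bounded by some $Q=Q(N,D)$.

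Demes interact only through migration. Integrating over the times of the prescribed transitions, we see that with probability at least $\frac12e^{-Q}r_0^n/n!$, these are the only transitions involving $I$ during $[0,1]$ and the trajectory outside $I$ lies in $\tilde E$. Then (i) and (ii) hold, and $V(1,y)\le2M_0+M_0+1$ on $Y$.
\end{proof}

\section{Growth of a colony}\label{sec:col}

The following proposition makes no assumption on the classes of the particles that the colony meets.

\begin{proposition}\label{prop:col}
Let $k\le K$, $b\in(0,c_k)$, $\gamma\in(0,1/2)$ and $\Lambda\ge1$. There exist $J$, $t_1$ and $N_1$ with the following property. Suppose that $N\ge N_1$, $w_k(0,0)\ge1$ and $V(0,x)\le M_1$ for $|x|\le J$. Then, with probability at least $1-\gamma$, for all $t\ge t_1$:
\begin{enumerate}[(i)]
\item $R_k(t)\ge bt$;
\item for every $t'\in[0,t]$ and every nearest-neighbour path $X:[t',t]\to\ZZ$ with at most $\Lambda t$ jumps and $|X(r)|\le br+1$ for all $r$, the set of $r$ for which $(r,X(r))$ is not $(k,\gamma)$-settled has measure at most $\gamma t$.
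\end{enumerate}
\end{proposition}

We begin with a statement about individual trajectories, valid for every $N$.

\begin{lemma}\label{lem:block}
For $k,b,\gamma$ as above, there exist $\delta\in(0,1]$ and $T,\ell,J\in\NN$, with $\ell>bT$, such that the following holds. If $w_k(0,0)\ge\delta$ and all sites in $\{0,\dots,2T-1\}\times[-J,J]$ are $J$-good, then every point of $[T,2T]\times[-\ell,\ell]$ has $w_k\ge\delta$ and is $(k,\gamma)$-settled.
\end{lemma}

\begin{proof}
Take $b'\in(b,c_k)$, and let $\delta$ and $T_*$ be given by Proposition~\ref{prop:spread} for $b'$ and $\gamma/2$. Choose an integer $T\ge T_*$ with $\ell:=\lfloor b'T\rfloor>bT$. Suppose that there is a counterexample for every $J$. In the $J$th counterexample, for $|x|\le J$, we have $V\le M$ on $[0,2T]$, and the martingales with index in $\{0,\dots,J,*\}$ vary by at most $2T/J$. The drifts at these demes are bounded. So a subsequence converges on $[0,2T]$, in the sense of Section~\ref{sec:det}, to a solution with $U\le M$ and $w_k(0,0)\ge\delta$. At some point of $[T,2T]\times[-\ell,\ell]$, this solution has $w_k\le\delta$ or is not $(k,\gamma/2)$-settled. This contradicts Proposition~\ref{prop:spread}.
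\end{proof}

Let $\mathbb L=\{(i,j)\in\ZZ^2:|j|\le i,\ i+j\text{ even}\}$, with oriented edges from $(i,j)$ to $(i+1,j\pm1)$. We call $i$ the \emph{row} of the vertex $(i,j)$. Suppose that each vertex is open or closed. A vertex is \emph{wet} if there is an oriented path to it from $(0,0)$ whose vertices are all open, and \emph{dry} otherwise. A subset of $\mathbb L$ is \emph{connected} if it is connected under steps of $\ell_\infty$-length at most $2$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:perc}
Let $\kappa,\gamma\in(0,1)$ and $\Lambda'\ge1$. There exists $p>0$ such that, if $\PP(\text{all vertices of }B\text{ are closed})\le p^{|B|}$ for all finite $B\subset\mathbb L$, then the following holds with probability at least $1-\gamma$. For every $n\ge1$ and every connected set $\Gamma\subset\{(i,j)\in\mathbb L:i\le n,\ |j|\le(1-\kappa)i\}$ with $|\Gamma|\le\Lambda'n$, at most $\kappa n$ rows contain a dry vertex of $\Gamma$.
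\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:col}]
Take $\delta,T,\ell,J$ from Lemma~\ref{lem:block}, and $\kappa\in(0,\gamma/2)$ with $(1-2\kappa)\ell>bT$. Declare $(i,j)\in\mathbb L$ open if all sites of the box
\[
\{iT,\dots,(i+2)T-1\}\times[j\ell-J,j\ell+J]
\]
are $J$-good. Each box has $2T(2J+1)$ sites, each site lies in at most $4J+2$ boxes, and only the box of $(0,0)$ meets time $0$. So Lemma~\ref{lem:good} gives the hypothesis of Lemma~\ref{lem:perc}, with $\Lambda'=\Lambda T+2$, for all large $N$. We work on the event in that lemma.

The \emph{tile} of $(i,j)$ is $[(i+1)T,(i+2)T]\times[(j-1)\ell,(j+1)\ell]$. It contains the two points $((i+1)T,(j\pm1)\ell)$. By Lemma~\ref{lem:block} and induction on $i$, every point in the tile of a wet vertex has $w_k\ge\delta$ and is settled.

For (i), let $n$ be large and $n'=\lceil n/(1-\kappa)\rceil\le2n$. For $n\le i\le n'$, let $j_i$ be the largest integer at most $(1-\kappa)i$ with the same parity as $i$. The vertices $(i,j_i)$ form a connected set which meets more than $\kappa n'$ rows, so one of them is wet. An open path to this vertex crosses row $n$ at a wet vertex $(n,j)$ with
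\[
j\ge j_i-(i-n)\ge n-\kappa i-2\ge(1-2\kappa)n-2.
\]
Thus $R_k(t)\ge((1-2\kappa)n-2)\ell$ for $t\in[(n+1)T,(n+2)T]$, which implies (i).

For (ii), let $i_0=\lceil4/\kappa\rceil$ and $n=\lceil t/T\rceil$. To each $r\ge(i_0+1)T$ in $[t',t]$, assign the vertex $(i,j)$ with $r\in[(i+1)T,(i+2)T)$ and $X(r)\in[(j-1)\ell,(j+1)\ell)$. It satisfies
\[
|j|\le\frac{b(i+2)T+1}{\ell}+1\le(1-2\kappa)(i+2)+2\le(1-\kappa)i.
\]
These vertices form a connected set of size at most $\Lambda t+n+1\le\Lambda'n$. The path therefore spends time at most $(i_0+1)T+\kappa nT$ at unsettled points. This is at most $\gamma t$ for large $t$.
\end{proof}

\section{Surfing and the formation of the staircase}\label{sec:surf}

For a particle $i$ alive at time $t$, let $X_i(r)$, $r\le t$, be its ancestral line, and let $n_i(t)$ be the number of jumps of this line. Put $\Lambda_0=1+G+me^2$. The drift contributed by births and deaths is at most $G$ per particle, and the ancestors of a particle of class $\le k$ have class $\le k$. It follows that
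\begin{equation}\label{eq:super}
\sum_ie^{n_i(t)-\Lambda_0t}\qquad\text{and}\qquad\sum_{i\text{ of class}\le k}e^{X_i(t)+n_i(t)-\Lambda_0t}
\end{equation}
are non-negative supermartingales.

\subsection{A colony of mutants is never overtaken}

\begin{proposition}\label{prop:trap}
Let $k<K$ and $c_k<a<b<c_{k+1}$. There exist $J$ and $N_2$ such that, for each $N\ge N_2$, there is $D\in\NN$ with the following property. Suppose that
\[
w_{k+1}(0,0)\ge1,\qquad R_k(0)\le-D,\qquad V(0,x)\le M_1\ \text{ for }x\in\{-D\}\cup[-J,J].
\]
Let $\zeta=\inf\{t:R_{k-1}(t)>at\}$. Then $\PP(R_k(t)<bt\text{ for all }t<\zeta)\ge1/4$.
\end{proposition}

\begin{proof}
Choose $\lambda,\beta>0$ with $H(\lambda)+\rho_k+\beta\le\lambda a$. By Assumption~\ref{A3}(ii), we can choose $\gamma\in(0,1/2)$ such that
\begin{equation}\label{eq:gamma}
g_k(U)\le\rho_k+\beta\ \text{ for }U\ge(U_{k+1}-\gamma)^+,\qquad(1+G)\gamma<\lambda(b-a).
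\end{equation}
Apply Proposition~\ref{prop:col} with parameters $k+1$, $b$, $\gamma$ and $\Lambda_0$. This gives $J$, $t_1$, $N_2$ and an event $E_1$ of probability at least $1/2$. Fix $N\ge N_2$, and put $t_0=D/(2\Lambda_0)$, where $D$ is to be chosen.

Let $E_2$ be the event that, at all times $t$, every particle of class $\le k$ satisfies $X_i(t)+n_i(t)\le\Lambda_0t-D/2$. The second supermartingale in~\eqref{eq:super} starts from at most $e^{-D}NV(0,-D)$, so
\[
\PP(E_2^c)\le NM_1e^{-D/2}.
\]
On $E_2$, a particle of class $\le k$ can be in $[0,\infty)$ at time $t$ only if $t\ge t_0$ and $n_i(t)\le\Lambda_0t$.

An \emph{entrance} at time $\tau$ is a jump of a class $k$ particle from $\lfloor a\tau\rfloor$ to $\lfloor a\tau\rfloor+1$. Given an entrance, define for $t\ge\tau$
\[
W^\tau_t=\sum_i\exp\Big(\lambda\big(X_i(t)-X_i(\tau)\big)-\int_\tau^t\big[H(\lambda)+g_k(U(r,X_i(r)))\big]\,dr\Big).
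\]
The sum is over the entering particle and its class $k$ descendants born after $\tau$, among those alive at time $t$. Jumps contribute a relative drift $H(\lambda)$ to each term. Births without mutation and deaths together contribute $g_k(U)$. So $W^\tau$ is a non-negative local martingale started from $1$, and it ever exceeds $e^{\gamma\tau}$ with conditional probability at most $e^{-\gamma\tau}$.

Let $E_3$ be the event that $\sup_tW^\tau_t\le e^{\gamma\tau}$ for every entrance at a time $\tau\ge t_0$. Entrances occur at rate at most $\frac m2NU(\tau,\lfloor a\tau\rfloor)$. By the moment bound following Lemma~\ref{lem:crowd}, if $t_0\ge1$ then
\[
\PP(E_3^c)\le CN\int_{t_0}^\infty e^{-\gamma\tau}\,d\tau.
\]
Choose $D$ so large that $\PP(E_2^c)+\PP(E_3^c)\le1/4$, $t_0\ge t_1\vee1$ and
\begin{equation}\label{eq:t0}
\big(\lambda(b-a)-(1+G)\gamma\big)t_0>\lambda.
\end{equation}

Work on $E_1\cap E_2\cap E_3$, and suppose that the first time $t$ with $R_k(t)\ge bt$ satisfies $t<\zeta$. Then $t\ge t_0$. Let $X$ be the ancestral line of a particle of class $\le k$ at $R_k(t)$, and let $\tau=\sup\{r\le t:X(r)\le ar\}$. At time $\tau$ this line jumps from $\lfloor a\tau\rfloor$ to $\lfloor a\tau\rfloor+1$, and
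\[
ar<X(r)\le br+1\qquad\text{for }r\in[\tau,t].
\]
Since $t<\zeta$, the line has class exactly $k$ on $[\tau,t]$, so its jump at $\tau$ is an entrance. By $E_2$, we have $\tau\ge t_0$, and $X$ makes at most $\Lambda_0t$ jumps. By $E_1$, we have $U(r,X(r))\ge U_{k+1}-\gamma$ on $[\tau,t]$, outside a set of measure at most $\gamma t$. On that set we use $g_k\le G$. Then $E_3$ and~\eqref{eq:gamma} give
\begin{align*}
\lambda(bt-a\tau-1)\le\lambda\big(X(t)-X(\tau)\big)
&\le\gamma\tau+\int_\tau^t\big[H(\lambda)+g_k(U(r,X(r)))\big]\,dr\\
&\le\gamma t+\lambda a(t-\tau)+G\gamma t.
\end{align*}
This contradicts~\eqref{eq:t0}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:speed} and~\ref{thm:profile}}

Let $(\mathcal F_t)$ be the filtration of the process. We use L\'evy's zero--one law in the following form: an event $E$ occurs almost surely on the event that $\limsup_{t\to\infty}\PP(E\mid\mathcal F_t)>0$. We may assume that $\eps<1/2$ and that $4\eps<\min\{c_0,c_1-c_0,\dots,c_K-c_{K-1}\}$. Each step below imposes finitely many lower bounds on $N$, none of which depends on the initial configuration.

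\medskip\noindent\underline{Step 1: lower bounds.} Fix $k\le K$, and apply Proposition~\ref{prop:col} with $b=c_k-\eps/2$, $\gamma=\eps$ and $\Lambda=c_K+1$, obtaining $J$. Let $E$ be the event that its conclusions hold for the process translated by some site $(t_*,x_*)$.

On $\mathcal S$, take the ancestral line $X$ of a class $0$ particle alive at a large integer time $n$. The first supermartingale in~\eqref{eq:super} is almost surely bounded. So the sites visited by $X$ lie in a connected set which contains the origin and has at most $(\Lambda_0+2)n$ elements. By Lemma~\ref{lem:tame} with $Y=[-J,J]$, some integer $i\in[n/2,n]$ satisfies $V(i,X(i)+y)\le M_0$ for all $|y|\le J$.

Thus, almost surely on $\mathcal S$, there are arbitrarily large integers $i$ at which some class $0$ particle has such a neighbourhood. At these times, Lemma~\ref{lem:seed} with $D=j=j'=0$ and Proposition~\ref{prop:col} give $\PP(E\mid\mathcal F_i)\ge\pi/2$. So $E$ holds almost surely on $\mathcal S$. In particular,
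\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}R_k(t)/t\ge c_k-\eps/2.
\end{equation}
For $v\in[0,c_k-\eps]$, the path $r\mapsto\lfloor v(t_*+r)\rfloor-x_*$ eventually satisfies the constraints in Proposition~\ref{prop:col}(ii). Hence, on $E$, for all such $v$,
\begin{equation}\label{eq:ray}
\limsup_{T\to\infty}\frac1T\int_0^T\mathbf 1\big\{(t,\lfloor vt\rfloor)\text{ is not }(k,\eps)\text{-settled}\big\}\,dt\le\eps.
\end{equation}

Taking $k=0$ in Proposition~\ref{prop:col} shows that $\PP(\mathcal S)\ge1-\eps$ from $N$ class $0$ particles at the origin. From any finite configuration, migration alone leads with positive probability to a configuration with at most one particle per deme. There $V\le M_0$ everywhere. Lemma~\ref{lem:seed} and Proposition~\ref{prop:col} then give $\PP(\mathcal S)>0$, provided class $0$ is present.

\medskip\noindent\underline{Step 2: upper bounds for $k<K$.} We prove by induction on $k$ that
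\[
E^{(k)}=\Big\{\limsup_{t\to\infty}R_k(t)/t\le c_k+\eps/2\Big\}
\]
holds almost surely on $\mathcal S$. Apply Proposition~\ref{prop:trap} with $a=c_k+\eps/4$ and $b=c_k+\eps/2$, obtaining $J$. Let $N$ be large enough for that proposition, for Lemma~\ref{lem:seed}, and for Lemma~\ref{lem:tame} with $\Lambda=2+2/c_0$. These requirements do not involve $D$. Now take $D=D(N)$ from Proposition~\ref{prop:trap}, and put $Y=\{0\}\cup[D-J,D+J]$.

For integers $x>R_k(0)$, let $\tau_x=\inf\{t:R_k(t)\ge x\}$. Since $R_k$ increases only by unit steps, $R_k(\tau_x)=x$ when $\tau_x<\infty$. Define
\[
F_x=\{\tau_x<\infty\text{ and }R_{k-1}(\tau_x+1+t)>x+at\text{ for some }t\ge0\}.
\]
The following statements hold almost surely on $\mathcal S$.
\begin{enumerate}[(a)]
\item We have $\tau_x\to\infty$, and $\tau_x\le x/(c_k-\eps)\le2x/c_0$ for large $x$. This follows from non-explosion and~\eqref{eq:lower}.
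\item For all large $x$, the particle which reaches $x$ at time $\tau_x$ has class exactly $k$, and $F_x$ does not occur. This is trivial for $k=0$. For $k\ge1$ it follows from (a), since $R_{k-1}(t)\le(c_k-2\eps)t$ for large $t$ by the induction hypothesis.
\item For infinitely many $x$, we have $V(\tau_x,x+y)\le M_0$ for all $y\in Y$. Indeed, $\tau_x$ is increasing in $x$. So by (a), for large $n$, the sites $(\lfloor\tau_x\rfloor,x)$ with $x\le n$ lie in a connected set which contains the origin and has at most $(2+2/c_0)n$ elements. Now apply Lemma~\ref{lem:tame}.
\end{enumerate}

Suppose that at time $\tau_x$ the particle reaching $x$ has class $k$ and the bound in (c) holds. Apply Lemma~\ref{lem:seed}, centred at $x$, with $j=k$ and $j'=k+1$. With conditional probability at least $\pi$, the configuration at time $\tau_x+1$, seen from $x+D$, satisfies the hypotheses of Proposition~\ref{prop:trap}. On the event in that proposition, either $\zeta<\infty$ and $F_x$ occurs, or $\zeta=\infty$ and $E^{(k)}$ occurs. Therefore
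\[
\PP\big(E^{(k)}\cup F_x\mid\mathcal F_{\tau_x}\big)\ge\pi/4.
\]
Almost surely on $\mathcal S$, this holds for infinitely many $x$. By L\'evy's law, for each $n$, the event $E^{(k)}\cup\bigcup_{x\ge n}F_x$ holds almost surely on $\mathcal S$. By (b), so does $E^{(k)}$. Together with~\eqref{eq:lower}, this proves Theorem~\ref{thm:speed}(i).

\medskip\noindent\underline{Step 3: the leading front.} Let $v>c(\bar g_K)\ge c_K$. Choose $\sigma>\sigma_K$ and $\lambda>0$ with $H(\lambda)+\max_{[0,\infty)}(\sigma q_+-q_-)\le\lambda v$. Let $(a_j)_{j\ge K}$ be the weights from Lemma~\ref{lem:A}(i), and put
\[
Z_t=\sum_x\sum_{j\ge K}a_ju_j(t,x)e^{\lambda(x-vt)},\qquad\zeta_n=\inf\{t:R_{K-1}(t)>n+c_Kt\}.
\]
The particles of classes $\ge K$ make a non-positive contribution to the drift of $Z$. Before $\zeta_n$, mutations from class $K-1$ contribute at most
\[
C\sum_{x\le n+c_Kt}U(t,x)\,q_+(U(t,x))\,e^{\lambda(x-vt)}.
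\]
By Lemma~\ref{lem:crowd}, this has expectation $O(e^{-\lambda(v-c_K)t})$, which is integrable in $t$. Hence $\sup_{t<\zeta_n}Z_t<\infty$ almost surely. By Step 2, almost surely on $\mathcal S$ we have $\zeta_n=\infty$ for some $n$. Then $R(t)\le vt+O(1)$. Letting $v\downarrow c(\bar g_K)$ and using~\eqref{eq:lower} proves the inequalities in Theorem~\ref{thm:speed}(ii). If $U_{K+1}=0$, then $\bar g_K=\rho_K$ by Assumption~\ref{A3}(ii).

\medskip\noindent\underline{Step 4: the profile.} Let $v\in I_k$. By Step 2, $w_{k-1}(t,\lfloor vt\rfloor)=0$ for all large $t$. At a $(k,\eps)$-settled point with $w_{k-1}=0$, we have $\|u-\hat u^{(k)}\|\le\eps$. Theorem~\ref{thm:profile} now follows from~\eqref{eq:ray}.\qed

\appendix
\section{Appendix: proof of Lemma~\ref{lem:perc}}

We adapt the contour method for oriented percolation~\cite{D}. In the coordinates $(y_1,y_2)=(\frac{i+j}2,\frac{i-j}2)$, the graph $\mathbb L$ is the quadrant $\NN_0^2$, with edges pointing north and east. Let $\mathcal B$ be a finite set of vertices which is connected under nearest-neighbour steps. Its \emph{contour} is the outer boundary of the union of the unit squares centred at its points. A contour is a lattice polygon. It has as many north-facing as south-facing edges, and as many east-facing as west-facing edges. There are at most $6^L$ ways to choose a contour of length $L$ through a given edge together with a subset of its edges.

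\medskip\noindent\underline{An infinite open path.} Consider the set of vertices reached from the origin by an oriented path whose vertices, except possibly the last, are open. If this set is finite, with a contour of length $L$, then every north- or east-facing edge of the contour borders a closed vertex of the set. This gives at least $L/4$ closed vertices. So there is an infinite open path from the origin, except with probability at most $\sum_{L\ge4}6^Lp^{L/4}$. Assume from now on that there is such a path.

\medskip\noindent\underline{The contour of a dry vertex.} Let $z=(z_1,z_2)$ be a dry vertex in row $i$, with $z_1,z_2\ge\kappa i/2$. Let $\mathcal B(z)$ be the set of vertices from which $z$ is reached by an oriented path whose vertices, except possibly the first, are open. If $\mathcal B(z)$ contained an open vertex on each axis, there would be open paths to $z$ from both axes. The infinite open path from the origin would meet one of them, and $z$ would be wet. So, by symmetry, we may assume that $\mathcal B(z)$ has no open vertex with $y_2=0$.

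Let the contour of $\mathcal B(z)$ have length $L$. Every south-facing edge borders a closed vertex of $\mathcal B(z)$. So does every west-facing edge, except possibly those in the column $y_1=0$, of which there are at most $i+1$. If there is any such exception, then $\mathcal B(z)$ meets all the columns $0,\dots,z_1$. In that case there are at least $z_1+1\ge\kappa(i+1)/2$ south-facing edges.

Let $L'$ be the number of south- or west-facing edges which border a closed vertex of $\mathcal B(z)$. In either case, $L/2\le(1+2/\kappa)L'\le3L'/\kappa$. Hence the contour borders at least $\kappa L/12$ closed vertices of $\mathcal B(z)$. Note also that the contour passes through the north edge of the square at $z$, and that the rows of $\mathcal B(z)$ form an interval of at most $L$ rows ending at row $i$.

\medskip\noindent\underline{The union bound.} Suppose that $\Gamma$ violates the conclusion for some $n$. Choose a dry vertex $z^1\in\Gamma$ in the highest possible row. Given $z^r$, choose a dry vertex $z^{r+1}\in\Gamma$ in the highest possible row below all the rows of $\mathcal B(z^r)$, and continue for as long as possible. The sets $\mathcal B(z^r)$ occupy disjoint intervals of rows, and these cover every row containing a dry vertex of $\Gamma$. So their contours have total length $L>\kappa n$, and border at least $\kappa L/12$ distinct closed vertices.

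There are at most $(n+1)^2C^{\Lambda'n}$ choices of $\Gamma$ and $\{z^r\}$. There are at most $2^L$ choices of the individual lengths, and at most $6^L$ choices of the contours with their marked edges. The probability of a violation is therefore at most
\[
\sum_{L\ge4}6^Lp^{L/4}+\sum_{n\ge1}\sum_{L>\kappa n}(n+1)^2C^{\Lambda'n}12^Lp^{\kappa L/12}.
\]
This tends to $0$ as $p\downarrow0$.\qed

\end{document}
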